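\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\lambda_{\mathrm{ev}}}
\newcommand{\lod}{\lambda_{\mathrm{odd}}}
\numberwithin{equation}{section}

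\title{Convergence to period two and genericity of slow oscillations in a nonlinear Volterra equation with non-symmetric feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global dynamics of a nonlinear Volterra equation, derived from the Gurtin-MacCamy population model, whose kernel is symmetric about the delay $1$. The feedback $f$ need not be odd or monotone. If $f'(u)f'(v)>-1$ for all $u,v$ in an invariant interval, we prove that every solution is asymptotically periodic with period $2$, and that it converges to a single periodic solution when $f$ is analytic. The underlying estimate is uniform in the kernel, and the constant $-1$ is optimal for it. For decreasing $f$ and log-concave kernels we prove an oscillation theorem of Sturm type. It implies that slowly oscillating periodic solutions are even and unimodal and that all other nonconstant periodic solutions are unstable. If moreover $f$ is analytic and the equilibrium is unstable, an open and dense set of initial data converges to slowly oscillating periodic solutions. We give two conditions for uniqueness and exponential stability of the slow orbit, identify its square-wave limit, and apply the results to Ricker's birth function.
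\end{abstract}

{\small\noindent\textbf{AMS subject classifications (2020).} 45M15, 45D05, 34K13, 34K25, 92D25.\\
\textbf{Keywords.} Volterra equation, Lyapunov functional, slowly oscillating solution, generic convergence, singular limit.}

\section{Introduction}

The subject of this paper is the long-time behavior of all solutions of
\begin{equation}\label{eq:prob}
x(t)=\int_0^2 k(a)f\big(x(t-a)\big)\dd a,\qquad k(a)=\frac1\eps K\Big(\frac{a-1}{\eps}\Big),
\end{equation}
where $K$ is an even probability density on $[-1/2,1/2]$. The main example is $K=\mathbf 1_{[-1/2,1/2]}$, that is,
\begin{equation}\label{eq:box}
x(t)=\frac1\eps\int_{1-\eps/2}^{1+\eps/2}f\big(x(t-a)\big)\dd a .
\end{equation}

Equation \eqref{eq:prob} governs the births in the age-structured model of Gurtin and MacCamy \cite{GM},
\begin{equation}\label{eq:GM}
\begin{cases}
(\partial_t+\partial_a)u=-\mu u, & t>0,\ a>0,\\
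u(t,0)=f\big(\int_0^\infty\gamma(a)u(t,a)\dd a\big), & u(0,\cdot)=u_0\in L^1_+(\R_+),
\end{cases}
\end{equation}
when $\gamma(a)e^{-\mu a}=k(a)$. For Ricker's function $f(x)=\alpha xe^{-x}$, Ma and Magal \cite{MM} proved that the positive equilibrium is globally attracting if $1<\alpha<e^2$, and that Hopf bifurcations occur beyond $e^2$. Herrera and Trofimchuk \cite{HT} derived criteria for convergence to the equilibrium from the interval map $f$. These results do not say where solutions go once the equilibrium is unstable.

In that regime, the work on \eqref{eq:box} has mostly concerned particular periodic solutions. For odd $f$ with monotonicity properties, Chow, Diekmann and Mallet-Paret \cite{CDM} studied the existence, multiplicity and stability of sine-type solutions of period $2$. Breda, Diekmann, Liessi and Scarabel \cite{BDLS} related a branch of periodic solutions to a Kaplan--Yorke system for one value of $\eps$, and found period doubling and chaos numerically for humped $f$. Related symmetric solutions appear in \cite{Ken,Nak}. Griette and Herrera \cite{GH} dropped the oddness of $f$ and constructed a slowly oscillating periodic solution of \eqref{eq:box} for $f'(0)<-2$ and small $\eps$. They located its period in $[2-\eps,2+\eps]$ and obtained a square-wave limit when the $2$-cycle of $f$ is symmetric. The exact period, the uniqueness and stability of this solution, and the behavior of the other solutions were left open.
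\medskip

We address these questions. First we show that the condition
\begin{equation}\label{eq:slope}
f'(u)f'(v)>-1\qquad\text{for all }u,v\text{ in an invariant interval}
\end{equation}
forces every solution to be asymptotically $2$-periodic, whatever $K$ and $\eps$. It allows all monotone functions, however steep, and also humped ones. For decreasing analytic $f$ we then show that the limit is generically slowly oscillating. This is the counterpart for \eqref{eq:prob} of the density conjecture of Kaplan and Yorke \cite{KY}, which Mallet-Paret and Walther \cite{MPW} proved for differential equations with one delay. For \eqref{eq:box} it holds for every $\eps\in(0,1]$ for which the equilibrium is unstable.

Our Lyapunov functional has two parts. The first is a continuous-time form of the energy of symmetric neural networks \cite{GO,MW,HLH}, an idea that Herz \cite{Herz} brought to delay equations. It is monotone along solutions when $f$ is monotone, and we regard asymptotic $2$-periodicity in that case as belonging to this earlier circle of ideas. The second part is a correction, in the spirit of the multiplier method of Zames and Falb \cite{ZF}, which takes us from monotonicity to \eqref{eq:slope}. Convergence to a single solution uses the method of {\L}ojasiewicz and Simon \cite{Loj,Simon}, with a summation argument from \cite{AB}.

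To identify the stable limits we count zeros. A link between slow oscillation and dominant Floquet multipliers was found in \cite{CDM}, and zero counting is central to the theory of Mallet-Paret and Sell \cite{MPS}. We count zeros for a self-adjoint eigenvalue problem on the circle, and we use the Lyapunov functional to pass from its eigenvalues to the Floquet multipliers.

Section \ref{sec:main} states the results. Section \ref{sec:lyap} constructs the Lyapunov functional. Section \ref{sec:lin} treats the linearised equation, and Section \ref{sec:map} shows that unstable periodic solutions attract few initial data. The main theorems are proved in Section \ref{sec:proofs} and applied to \eqref{eq:GM} in Section \ref{sec:gurtin}.

\section{Main results}\label{sec:main}

The following hypotheses are in force in Sections \ref{sec:main}--\ref{sec:proofs}.

\begin{assumption}\label{as:gen}
The function $K\in L^\infty(\R)$ is even and nonnegative, $\int K=1$, $\max\operatorname{supp}K=1/2$, and $\eps\in(0,2)$. The function $f$ is of class $C^1$ on a compact interval $I$, maps $I$ into its interior, and satisfies $f'(u)f'(v)>-1$ for all $u,v\in I$.
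\end{assumption}

We write $h=\eps/2$ and $r=1+h$. Let $X=C([-r,0])$, and let $\Omega\subset X$ be the open set of functions with values in the interior of $I$. For $\varphi\in\Omega$, the method of steps gives a unique $x_\varphi\colon[-r,\infty)\to I$ which equals $\varphi$ on $[-r,0)$ and satisfies \eqref{eq:prob} for $t\ge0$. It may jump at $0$, and it is uniformly continuous on $[0,\infty)$. All solutions considered take their values in $I$.

Let $\T=\R/2\Z$, and let $\Pc\subset C(\T)$ be the compact set of $2$-periodic solutions, constants included.

\begin{thm}[Convergence to period two]\label{thm:A}
Let Assumption \ref{as:gen} hold.
\begin{enumerate}[label=\roman*)]
\item There is a constant $C$, depending on $f$ but not on $K$, $\eps$ or $\varphi$, such that
\begin{equation}\label{eq:L2}
\int_0^\infty|x_\varphi(t+2)-x_\varphi(t)|^2\dd t\le C .
\end{equation}
Every periodic solution belongs to $\Pc$, and $\min_{p\in\Pc}\max_{[t,t+2]}|x_\varphi-p|\to0$ as $t\to\infty$.
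\item If $f$ is real analytic, then for each $\varphi\in\Omega$ there is $p_\varphi\in\Pc$ with $x_\varphi(t)-p_\varphi(t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
The uniform estimate \eqref{eq:L2} fails if $-1$ in \eqref{eq:slope} is replaced by any smaller number. Take $L>1$ and $\eta\in(1/L,1)$, and define a unimodal $f$ on $[-2L,2]$ by slightly rounding the corner of $\min(1+\eta x,1-Lx)$. Then $f'(u)f'(v)\ge-L\eta$. All fixed points of $f^2$ are repelling, so only countably many orbits of $f^2$ converge. If an interval map has no $2$-cycle, all its orbits converge \cite{Cop}. Hence $f$ has a point $y$ of minimal period $4$. For $\varphi\equiv y$ we have $x_\varphi=f^n(y)$ on $[(n-1)(1+h),n(1-h)]$, so the integral in \eqref{eq:L2} tends to infinity as $\eps\to0$.
\end{remark}

The other results concern monotone negative feedback. Their hypotheses on the kernel include \eqref{eq:box} for all $\eps\in(0,1]$.

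\begin{assumption}\label{as:mon}
In addition to Assumption \ref{as:gen}, $0\in I$, $f(0)=0$, $f'<0$ on $I$, $K$ is log-concave, and $\eps\le1$.
\end{assumption}

The \emph{period map} $P\colon\Omega\to\Omega$ is given by $P\varphi=x_\varphi(2+\cdot)$. It is of class $C^1$ with compact derivative, and we identify $\Pc$ with its set of fixed points.

\begin{definition}
A solution $p\in\Pc$ is \emph{slowly oscillating} if any two of its zeros are more than $1-\eps/2$ apart. It is \emph{unstable} if $DP(p)$ has an eigenvalue of modulus greater than $1$. It is \emph{exponentially stable} if, for every $\varphi$ near $p$, the difference $x_\varphi(t)-p(t+\tau)$ decays exponentially for some $\tau\in\R$.
\end{definition}

Under Assumption \ref{as:mon} and for $\eps<1$, Lemma \ref{lem:slow} shows that the first notion agrees with that of \cite{GH}. We shall see that the equilibrium $0$ is unstable exactly when
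\[
\lambda_0:=|f'(0)|\int_\R K(s)\cos(\pi\eps s)\dd s>1 .
\]

\begin{thm}[Periodic solutions]\label{thm:B}
Let Assumption \ref{as:mon} hold and let $p$ be a nonconstant periodic solution. If $p$ is slowly oscillating, then its minimal period is $2$, and one of its translates is even and has negative derivative on $(0,1)$. Otherwise $p$ is unstable.
\end{thm}

\begin{thm}[Slow oscillation is generic]\label{thm:C}
Let Assumption \ref{as:mon} hold, with $f$ real analytic and $\lambda_0>1$. Then $p_\varphi$ is slowly oscillating for all $\varphi$ in an open and dense subset of $\Omega$.
\end{thm}

\begin{thm}[Uniqueness, stability and singular limit]\label{thm:D}
Let Assumption \ref{as:mon} hold, together with one of the following conditions.
\begin{enumerate}[label=\alph*)]
\item $\lambda_0>1$, and $|f'(u)|<|f(u)/u|$ for $u\ne0$.
\item $f'(0)<-1$; the map $f$ has exactly one $2$-cycle $\kappa_-<\kappa_+$, and $f'(\kappa_-)f'(\kappa_+)<1$; and $\eps$ is small enough, depending on $f$ and $K$.
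\end{enumerate}
Then, up to translation, there is exactly one slowly oscillating periodic solution $p_\eps$, and it is exponentially stable.

In case b), place the maximum of $p_\eps$ at $0$. For each $\rho>0$ there is $R$ such that, for all small $\eps$,
\begin{equation}\label{eq:square}
|p_\eps-\kappa_+|\le\rho\ \text{ on }[0,\tfrac12-R\eps],\qquad |p_\eps-\kappa_-|\le\rho\ \text{ on }[\tfrac12+R\eps,1].
\end{equation}
\end{thm}

If $f$ is also analytic, a single periodic orbit therefore attracts an open and dense set of initial data. The hypothesis on the $2$-cycle in b) holds whenever $f'(0)<-1$ and $f$ has negative Schwarzian derivative, because $(f^2)'$ then has no positive local minimum \cite{Singer}. One example is $f(u)=1-2\arctan(u+\tan\frac12)$, which is simulated in \cite{GH}.

\section{A Lyapunov functional}\label{sec:lyap}

\subsection{The dissipation inequality}

Let $F$ be a primitive of $f$. Condition \eqref{eq:slope} enters only through the next lemma.

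\begin{lem}\label{lem:point}
There are $\sigma\in\{-1,1\}$ and $\beta,\delta>0$ such that, for all $u,v\in I$,
\[
\sigma\big[F(v)-F(u)-f(u)(v-u)\big]+\beta\big[(f(v)-f(u))^2-(v-u)^2\big]\le-\delta(v-u)^2 .
\]
\end{lem}

\begin{proof}
Choose $\sigma$ with $\min\sigma f'+\max\sigma f'\le0$. By \eqref{eq:slope}, any $L$ slightly larger than $\max(1,-\min\sigma f')$ satisfies $-L<\sigma f'<\eta:=1/L$ on $I$. Put
\[
\beta=\frac1{2(L-\eta)},\qquad \Lambda(q)=\int_0^1(1-s)q(s)\dd s+\beta\Big[\Big(\int_0^1q\Big)^2-1\Big].
\]
The left-hand side in the statement is $(v-u)^2\Lambda(q_0)$, where $q_0(s)=\sigma f'(u+s(v-u))$.

Among the functions $q\colon[0,1]\to[-L,\eta]$ with a given mean $m$, the first integral is largest for the one that equals $\eta$ on an initial interval and $-L$ afterwards. This gives the first of the relations
\[
\int_0^1(1-s)q\dd s\le\frac m2+\frac{(m+L)(\eta-m)}{2(L+\eta)},\qquad
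\frac m2+\beta(m^2-1)=-\frac{(m+L)(\eta-m)}{2(L-\eta)},
\]
and the second follows from $L\eta=1$. Thus $\Lambda(q)\le0$ for all such $q$. There is $\rho\in(0,1)$, independent of $u$ and $v$, such that $q_0/\rho$ has values in $[-L,\eta]$. Since $\Lambda$ is convex,
\[
\Lambda(q_0)\le\rho\Lambda(q_0/\rho)+(1-\rho)\Lambda(0)\le-(1-\rho)\beta.\qedhere
\]
\end{proof}

Write $\Delta y(t)=y(t)-y(t-2)$. For a locally bounded measurable $z$, set
\[
A_z(t)=\iint_{t-2<s'<s<t}k(s-s')z(s)z(s')\dd s'\dd s .
\]
By Fubini's theorem $A_z$ is locally absolutely continuous. Since $k(2-a)=k(a)$,
\begin{equation}\label{eq:A}
\begin{aligned}
A_z'(t)&=z(t)\int_{t-2}^tk(t-s)z(s)\dd s-z(t-2)\int_{t-2}^tk(s-t+2)z(s)\dd s\\
&=\Delta z(t)\int_0^2k(a)z(t-a)\dd a .
\end{aligned}
\end{equation}
For $x=x_\varphi$, $z=f(x)$ and $t\ge2$, we define $V=\sigma V_0+\beta V_1$, where
\[
V_0(t)=\int_{t-2}^t\big[F(x)-xz\big]\dd s+A_z(t),\qquad V_1(t)=\int_0^rk(a)\int_{t-a}^t(\Delta z)^2\dd s\dd a .
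\]

\begin{prop}\label{prop:lyap}
The function $|V|$ is bounded by a constant depending only on $f$, and $V'(t)\le-\delta(\Delta x(t))^2$ for almost every $t\ge2$.
\end{prop}

\begin{proof}
The bound follows from $k\ge0$ and $\int k=1$. Let $u=x(t-2)$ and $v=x(t)$. By \eqref{eq:A} and \eqref{eq:prob}, $A_z'=(f(v)-f(u))v$, and so
\[
V_0'=F(v)-F(u)-f(u)(v-u).
\]
Since $\Delta x(t)=\int k(a)\Delta z(t-a)\dd a$, Jensen's inequality gives
\[
V_1'=(\Delta z(t))^2-\int k(a)(\Delta z(t-a))^2\dd a\le(f(v)-f(u))^2-(v-u)^2.
\]
Now apply Lemma \ref{lem:point}.
\end{proof}

\subsection{Analytic feedback}

Let $H=L^2(\T)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$, and let $\Kc z(t)=\int_0^2k(a)z(t-a)\dd a$. If $t$ lies in an interval $W$ of length $2$, then $\Kc z(t)=\int_Wk(|t-s|)z(s)\dd s$. Thus $\Kc$ is self-adjoint and commutes with translations and reflections. It maps $H$ compactly into $C(\T)$. Put
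\[
\Ec(z)=\int_\T F(\Kc z)-\tfrac12\langle z,\Kc z\rangle,\qquad G(z)=f(\Kc z)-z,
\]
so that $\nabla\Ec=\Kc G$. In this subsection $f$ is real analytic.

\begin{lem}\label{lem:loj}
Let $p\in\Pc$ and $z_*=f(p)$. There are $\theta\in(0,1/2]$ and $C$ such that $|\Ec(z)-\Ec(z_*)|^{1-\theta}\le C\|G(z)\|$ for all $z$ near $z_*$ in $H$.
\end{lem}

\begin{proof}
Both $\Ec$ and $G$ are analytic near $z_*$, $G(z_*)=0$, and $G'(z_*)+\mathrm{Id}$ is compact. Choose an operator $S$ of finite rank such that $G'(z_*)+S$ is invertible. Then $z\mapsto G(z)+S(z-z_*)$ has an analytic local inverse $\Xi$. The restriction $\Gamma$ of $\Ec\circ\Xi$ to the range of $S$ is an analytic function of finitely many variables. By {\L}ojasiewicz's inequality \cite{Loj}, $|\Gamma(\xi)-\Gamma(0)|^{1-\theta}\le C|\nabla\Gamma(\xi)|$ near $0$, for some $\theta\in(0,1/2]$.

Given $z$ near $z_*$, let $\xi=S(z-z_*)$. Since $z=\Xi(\xi+G(z))$, we have $\|z-\Xi(\xi)\|\le C\|G(z)\|$. Therefore $\|\nabla\Ec\|\le C\|G(z)\|$ on the segment from $z$ to $\Xi(\xi)$. It follows that $|\nabla\Gamma(\xi)|\le C\|G(z)\|$ and $|\Ec(z)-\Gamma(\xi)|\le C\|G(z)\|^2$, which proves the lemma.
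\end{proof}

In particular $p\mapsto\Ec(f(p))$ is locally constant on the compact set $\Pc$, so it takes finitely many values.

\begin{prop}\label{prop:conv}
For every $\varphi\in\Omega$ there is $p_\varphi\in\Pc$ with $x_\varphi(t)-p_\varphi(t)\to0$. If $\Theta$ is a continuous map from a metric space into $\Omega$, then $y\mapsto p_{\Theta(y)}$ is continuous on an open and dense set.
\end{prop}

\begin{proof}
Let $x_n,z_n\in H$ be the periodic extensions of the restrictions of $x,z$ to $(2n-2,2n]$. For $n\ge2$ let $d_n=\|x_n-x_{n-1}\|$. Proposition \ref{prop:lyap} gives
\begin{equation}\label{eq:descent}
V(2n)-V(2n+2)\ge\delta d_{n+1}^2 ,
\end{equation}
so $V(2n)$ decreases to a limit $V_\infty$, and $d_n\to0$. For $t\in(2n-2,2n]$ we have
\[
x(t)-\Kc z_n(t)=-\int_t^{2n}k(t+2-s)\Delta z(s)\dd s.
\]
Hence $\|x_n-\Kc z_n\|_\infty+\|G(z_n)\|\le Cd_n$. In particular $(x_n)$ has a uniform limit point in $\Pc$. Moreover $V_1(2n)=O(d_n^2)$ and
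\[
\Ec(z_n)-V_0(2n)=\int_\T\big[F(\Kc z_n)-F(x_n)-f(x_n)(\Kc z_n-x_n)\big]=O(d_n^2).
\]
Thus $V(2n)=\sigma\Ec(z_n)+O(d_n^2)$. The constants do not depend on $\varphi$.

Fix $p\in\Pc$, and consider any solution with $V_\infty=\sigma\Ec(f(p))$. Put $e_n=V(2n)-V_\infty\ge0$. Whenever $x_n$ lies in a fixed small $H$-ball around $p$, Lemma \ref{lem:loj} yields $e_n^{1-\theta}\le Cd_n$. With \eqref{eq:descent} and the concavity of $e\mapsto e^\theta$, we get $d_{n+1}^2\le Cd_n(e_n^\theta-e_{n+1}^\theta)$, and therefore
\[
2d_{n+1}\le d_n+C(e_n^\theta-e_{n+1}^\theta).
\]
Suppose that $\|x_N-p\|+d_N$ is small for some $N$. Then $e_N$ is small too. Summing the last inequality, we see by induction that $x_n$ stays in the ball for all $n\ge N$, and that
\begin{equation}\label{eq:tail}
\sum_{n>N}d_n\le d_N+Ce_N^\theta .
\end{equation}
Taking for $p$ a limit point of $(x_n)$, we obtain $x_n\to p$ in $H$. The convergence is uniform because $\|x_n-\Kc z_n\|_\infty\to0$.

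As a function of $y$, $V_\infty$ is an infimum of continuous functions, so it is upper semicontinuous. It takes finitely many values. In any nonempty open set, the points where it takes its least value thus form a nonempty open subset. Hence $V_\infty$ is locally constant on an open and dense set. Let $y_0$ belong to this set, let $p=p_{\Theta(y_0)}$, and fix $N$ large. Then \eqref{eq:tail} applies to $\Theta(y)$ for all $y$ near $y_0$, and shows that $p_{\Theta(y)}$ is close to $p$ in $H$, hence uniformly.
\end{proof}

\section{The linearised equation}\label{sec:lin}

Assumption \ref{as:mon} holds throughout this section. For a positive $c\in C(\T)$, the operator
\[
T_cw=-\Kc(cw)
\]
is compact and self-adjoint on $L^2(\T,c\dd t)$. Its positive eigenvalues $\lambda_1(c)\ge\lambda_2(c)\ge\cdots$ are the positive min-max values of
\begin{equation}\label{eq:ray}
-\langle\psi,\Kc\psi\rangle\Big/\int_\T\frac{\psi^2}c,\qquad\psi=cw .
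\end{equation}
They therefore depend continuously on $c$, and their number does not depend on $c$.

\subsection{Zeros of eigenfunctions}

Let $K_\eps=\eps^{-1}K(\cdot/\eps)$. On $(-h,h)$ this function is positive and $K_\eps'=\ell K_\eps$ almost everywhere, with $\ell$ odd and nonincreasing. Recall that $h\le1/2$.

Let $\Sc$ be the set of pairs $(c,w)\in C(\T)^2$ with $c>0$, $w\not\equiv0$ and $w=T_cw$. As $K$ has bounded variation, $(c,w)\mapsto w$ is continuous from $\Sc$ into $C^1(\T)$. We call a function in $C^1(\T)$ \emph{slow} if it has exactly two zeros in $\T$, both simple.

\begin{lem}\label{lem:cross}
Let $\chi$ be bounded, with $\chi\le0$ on $(-\infty,\zeta)$ and $\chi\ge0$ on $(\zeta,\infty)$. Suppose that $t_0<t$, $t-h<\zeta\le t_0+h$ and $K_\eps*\chi(t_0)=0$. Then $K_\eps*\chi(t)\ge0$, and equality implies that $\chi=0$ a.e.\ on $(t_0-h,t-h)\cup(t_0+h,t+h)$.
\end{lem}

\begin{proof}
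If $\zeta=t_0+h$, then $\chi=0$ a.e.\ on $(t_0-h,t_0+h)$ and the claim is clear. Otherwise $\rho=K_\eps(t-\zeta)/K_\eps(t_0-\zeta)\in(0,\infty)$, and
\[
K_\eps*\chi(t)=\int\big[K_\eps(t-s)-\rho K_\eps(t_0-s)\big]\chi(s)\dd s .
\]
By log-concavity the bracket is $\le0$ for $s<\zeta$ and $\ge0$ for $s>\zeta$. It is nonzero on the two intervals in the statement.
\end{proof}

\begin{lem}\label{lem:slow}
Let $(c,w)\in\Sc$. Suppose that there are numbers $\zeta_j$, $j\in\Z$, with
\begin{equation}\label{eq:zeta}
\zeta_{j+2}=\zeta_j+2,\qquad\zeta_{j+1}-\zeta_j\ge1-h,\qquad(-1)^jw\ge0\ \text{ on }[\zeta_j,\zeta_{j+1}].
\end{equation}
Then $w$ and $w-w(\cdot+1)$ are slow, and $\zeta_{j+1}-\zeta_j>1-h$. Condition \eqref{eq:zeta} holds whenever $w$ has exactly two zeros in $\T$.
\end{lem}

\begin{proof}
Put $\psi=cw$ and $\Psi=K_\eps*\psi$, so that $\Psi=-w(\cdot+1)$. If $w$ has exactly two zeros in $\T$ and $\zeta$ is either of them, then $\Psi(\zeta+1)=0$ forces $w$ to change sign in $(\zeta+1-h,\zeta+1+h)$. This gives \eqref{eq:zeta}, with $\zeta_{j+1}-\zeta_j>1-h$.

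Now assume \eqref{eq:zeta}, and let $t_j=\zeta_{j+1}-1=\zeta_{j-1}+1$. Then
\[
\Psi(t_j)=0,\qquad|t_j-\zeta_j|\le h,\qquad(-1)^j\Psi\ge0\ \text{ on }[t_j,t_{j+1}].
\]

\emph{Step 1: additional zeros.} Suppose that $\Psi(t)=0$ with $t\in(t_0,t_1)$. The window $(t-h,t+h)$ lies in $(\zeta_{-1},\zeta_2)$ and meets $(\zeta_0,\zeta_1)$. There are four cases.
\begin{enumerate}[label=(\alph*)]
\item It contains neither $\zeta_0$ nor $\zeta_1$. Then $w=0$ on $(t-h,t+h)$.
\item It contains only $\zeta_0$. Lemma \ref{lem:cross}, applied to $\psi\mathbf 1_{(\zeta_{-1},\zeta_1)}$, gives $w=0$ on $(t_0-h,t-h)\cup(t_0+h,t+h)$.
\item It contains only $\zeta_1$. By reflection, $w=0$ on $(t-h,t_1-h)\cup(t+h,t_1+h)$.
\item It contains both. Then $\zeta_1-\zeta_0<2h\le1$, so $t_1-t_0>1\ge2h$. The midpoint $m$ of $[t_0,t_1]$ thus satisfies $\zeta_0\le t_0+h<m<t_1-h\le\zeta_1$. Let $\chi_0=\psi\mathbf 1_{(\zeta_{-1},m)}$ and $\chi_1=\psi\mathbf 1_{(m,\zeta_2)}$. Then $K_\eps*\chi_i(t_i)=0$, and Lemma \ref{lem:cross} and its reflection give $K_\eps*\chi_i(t)\ge0$ for $i=0,1$. The sum of these two numbers is $\Psi(t)=0$, so $w=0$ on $(t_0-h,t-h)\cup(t+h,t_1+h)$.
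\end{enumerate}
In every case $w(t\pm h)=0$. The same analysis applies on each $(t_j,t_{j+1})$.

\emph{Step 2: there are no additional zeros.} Let $O\subset\T$ be the interior of $\{w=0\}$, so that $O+1$ is the interior of $\{\Psi=0\}$. Step 1 gives $O+1\pm h\subset O$. The two rotations are inverse to each other, so $O+1=O+h=O-h$. In particular $O$ is invariant under rotation by $2h$. This excludes case (a), in which $O$ would be dense.

In the other cases, $O\pm h=O+1$ shows that $\Psi$ vanishes on $(t_0,t)$ or on $(t,t_1)$. Each component of $\{\Psi=0\}$ therefore contains some $t_j$, and $O$ has at most two components. The rotation by $1+h$ permutes them, so its square, the rotation by $2h\in(0,1]$, fixes each of them. No proper open arc has this property. Hence $O=\varnothing$, none of the four cases occurs, and the $\zeta_j$ are the only zeros of $w$. By the first paragraph, $\zeta_{j+1}-\zeta_j>1-h\ge h$.

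\emph{Step 3: the zeros are simple.} Let $J_j$ be the closed interval with endpoints $t_j$ and $\zeta_j$. For $t\in J_0$ we have $\zeta_{-1}<t-h<\zeta_0<t+h<\zeta_1$, and
\begin{multline*}
\Psi'(t)-\ell(t-\zeta_0)\Psi(t)=K_\eps(h^-)\big[\psi(t+h)-\psi(t-h)\big]\\
+\int_{t-h}^{t+h}\big[\ell(t-s)-\ell(t-\zeta_0)\big]K_\eps(t-s)\psi(s)\dd s .
\end{multline*}
Both terms on the right are nonnegative. They vanish together only if $K_\eps(h^-)=0$ and $\ell$ is constant, which is impossible. On $J_0$, the numbers $\ell(t-\zeta_0)$ and $\Psi(t)$ have weakly the signs of $\zeta_0-t$ and $t-t_0$, so their product is nonnegative. Thus $\Psi'>0$ on $J_0$, and likewise $(-1)^j\Psi'>0$ on $J_j$.

Since $J_j+1=J_{j+1}$, we also have $(-1)^jw'>0$ on $J_j$, so $w$ is slow. Finally, $w$ and $\Psi$ have the same strict sign outside the intervals $J_j$. Hence $w-w(\cdot+1)=w+\Psi$ has one simple zero in each $J_j$ and no other zero.
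\end{proof}

\begin{lem}\label{lem:clopen}
The set of pairs $(c,w)\in\Sc$ with $w$ slow is open and closed in $\Sc$.
\end{lem}

\begin{proof}
Slowness is an open condition in $C^1(\T)$. By Lemma \ref{lem:slow} it is equivalent on $\Sc$ to \eqref{eq:zeta}, which passes to uniform limits.
\end{proof}

For even $c$, let $\lev(c)$ and $\lod(c)$ be the largest eigenvalues of $T_c$ on even and on odd functions.

\begin{prop}\label{prop:sturm}
An eigenfunction of $T_c$ with eigenvalue $\lambda_j(c)$ is slow if and only if $j\le2$. If $c$ is even, then $\{\lambda_1,\lambda_2\}=\{\lev,\lod\}$. In that case a slow eigenfunction with positive eigenvalue belongs to $\lev$ if it is even, and to $\lod$ if it is odd.
\end{prop}

\begin{proof}
For $c\equiv1$ the eigenfunctions are $\cos n\pi t$ and $\sin n\pi t$, with eigenvalues $(-1)^{n+1}\widehat K_n$, where $\widehat K_n=\int K_\eps(s)\cos(n\pi s)\dd s$. The density $K_\eps$ is a mixture of uniform densities on intervals $[-a,a]$ with $0<a\le1/2$, and $|\sin n\pi a|<n\sin\pi a$ for $n\ge2$. Thus $|\widehat K_n|<\widehat K_1$ for $n\ge2$, and the proposition holds for $c\equiv1$.

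In general, Lemma \ref{lem:clopen} applied to $(c/\lambda,w)$ shows that either all or none of the eigenfunctions of an eigenvalue $\lambda>0$ are slow. Let $c_s=1-s+sc$, and let $\lambda(s)>0$ be an eigenvalue of $T_{c_s}$ depending continuously on $s\in[0,1]$. The normalised eigenfunctions form a compact set, so by Lemma \ref{lem:clopen} each alternative holds on a closed set of $s$. The alternative is therefore independent of $s$.

Taking $\lambda(s)=\lambda_j(c_s)$ proves the first claim, and shows that the slow eigenfunctions with positive eigenvalues span a plane. Taking $\lambda(s)=\lev(c_s)$ and $\lod(c_s)$ shows that this plane is spanned by an even eigenfunction for $\lev$ and an odd one for $\lod$.
\end{proof}

\subsection{Floquet multipliers}

\begin{prop}\label{prop:floquet}
Let $p\in\Pc$ and $c=-f'(p)$. Then $p$ is unstable if and only if $\lambda_1(c)>1$. If $p$ is nonconstant and $\lambda_1(c)=1>\lambda_2(c)$, then $p$ is exponentially stable.
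\end{prop}

\begin{proof}
Let $M=DP(p)$. Then $Mv=w(2+\cdot)$, where $w=v$ on $[-r,0)$ and $w(t)=-\int k(a)(cw)(t-a)\dd a$ for $t\ge0$. Extend $w$ boundedly to $(-2,-r)$, and let $w_n$ be the periodic extension of $w|_{(2n-2,2n)}$. For real $w$, formula \eqref{eq:A} with $z=-cw$ gives
\[
\frac{\mathrm d}{\mathrm dt}\Big[\int_{t-2}^tcw^2\dd s+2A_z(t)\Big]=-c\,(\Delta w)^2,\qquad t\ge0 .
\]
Let $Q(w)=\langle w-T_cw,w\rangle_c$, where the index $c$ refers to $L^2(\T,c\dd t)$. Integrating, and adding real and imaginary parts if $v$ is complex, we obtain
\begin{equation}\label{eq:Q}
Q(w_{n+1})=Q(w_n)-\|w_{n+1}-w_n\|_c^2,\qquad n\ge0 .
\end{equation}
If $v$ is an eigenvector of $M$ with eigenvalue $\nu\neq0$, then $w_1\ne0$ and $w_2=\nu w_1$, so
\[
(|\nu|^2-1)Q(w_1)=-|\nu-1|^2\|w_1\|_c^2 .
\]
Hence $1$ is the only possible eigenvalue on the unit circle, and $|\nu|>1$ implies $\lambda_1(c)>1$. The fixed vectors of $M$ correspond to $\ker(\mathrm{Id}-T_c)$. If $Mv-v$ is a fixed vector, then $w_2-w_1$ lies in this kernel, so $Q(w_2)=Q(w_1)$. By \eqref{eq:Q}, $w_2=w_1$, and so $Mv-v=M^2v-Mv=0$. The eigenvalue $1$ thus has no Jordan block.

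If $p$ is not unstable, it follows that $M^nv$ converges to a fixed vector for every $v$. Then $Q(w_0)\ge\lim Q(w_n)=0$ for every $w_0\in C(\T)$, that is, $\lambda_1(c)\le1$.

Finally, let $p$ be nonconstant with $\lambda_1(c)=1>\lambda_2(c)$. Then $X=\R p'\oplus X_s$, where $X_s$ is $M$-invariant and $\|M|_{X_s}\|<1$ in a suitable norm. Use the local $C^1$ coordinates $\varphi=p(\cdot+\tau)+v$, $v\in X_s$. Since $P$ fixes the curve $v=0$, near the origin it maps $(\tau,v)$ to $(\tilde\tau,\tilde v)$ with $|\tilde\tau-\tau|\le\|v\|$ and $\|\tilde v\|\le\rho\|v\|$, for some $\rho<1$. Iteration gives exponential stability.
\end{proof}

For $p=0$ we have $\lambda_1(c)=|f'(0)|\widehat K_1=\lambda_0$, which proves the criterion announced in Section \ref{sec:main}.

\section{The period map near unstable solutions}\label{sec:map}

The map $P$ is not invertible, so it could a priori send an open set into the stable set of an unstable solution. We exclude this with Titchmarsh's theorem \cite{Tit}: if $g,\chi\in L^1(0,T)$, $0\in\operatorname{supp}g$ and $g*\chi=0$ on $(0,T)$, then $\chi=0$.

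\begin{lem}\label{lem:dense}
Let $q\in L^\infty(-r,T)$ be nonzero almost everywhere. The solution operator of
\[
w(t)=\int k(a)(qw)(t-a)\dd a,\qquad0\le t\le T,
\]
from $L^2(-r,0)$ to $L^2(T-r,T)$, is bounded and has dense range.
\end{lem}

\begin{proof}
Both properties are preserved by composition, so we may take $T\le1-h$. Boundedness is then clear. Let $\chi\in L^2(T-r,T)$ be orthogonal to the range. Initial data supported in $(-r,T-r)$ give
\[
q(s-r)\int_0^sk\big(r-(s-t)\big)\chi(t)\dd t=0\qquad\text{for a.e. }s\in(0,T).
\]
Since $r=\max\operatorname{supp}k$, Titchmarsh's theorem gives $\chi=0$ on $(0,T)$. The initial data are arbitrary on $(T-r,0)$, so $\chi=0$ there as well.
\end{proof}

\begin{prop}\label{prop:meagre}
Let Assumption \ref{as:mon} hold with $f$ analytic. Let $\Theta$ be a $C^1$ map from an open subset $Y$ of a Banach space into $\Omega$. Suppose that, for a dense set of $y$, the range of $D\Theta(y)$ is dense in $L^2(-r,0)$. Then the set of $y$ for which $p_{\Theta(y)}$ is unstable is meagre in $Y$.
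\end{prop}

\begin{proof}
Let $p\in\Pc$ be unstable and $M=DP(p)$. Write $X=X_u\oplus X_c$, where $X_u\ne\{0\}$ is the spectral subspace of the eigenvalues of modulus greater than $1$. For some $\nu_2>\nu_1>1$ and an equivalent norm of the form $\max(\|v_u\|,\|v_c\|)$, we have $\|Mv_u\|\ge\nu_2\|v_u\|$ and $\|Mv_c\|\le\nu_1\|v_c\|$. Every operator close to $M$ maps the open cone $\mathcal C=\{\|v_c\|<\|v_u\|\}$ into itself and expands its vectors by a factor at least $\nu_1$. Choose a small closed ball $B_p\subset\Omega$ centred at $p$ such that this applies to all averages of $DP$ over segments in $B_p$. Then no two points of the closed set
\[
Z_p=\{\varphi\colon P^n\varphi\in B_p\ \text{for all }n\ge0\}
\]
differ by an element of $\mathcal C$.

The interiors of countably many balls $B_p$ cover all the unstable elements of $\Pc$. It is therefore enough to show that each closed set $\{y\colon P^N\Theta(y)\in Z_p\}$ has empty interior.

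Suppose not. By the hypothesis and Lemma \ref{lem:dense}, there is an interior point $y$ at which $D(P^N\Theta)(y)$ has $L^2$-dense range. The operator $DP(P^N\Theta(y))$ maps $\mathcal C$ into $\mathcal C$, and it is continuous from the $L^2$-norm to the norm of $X$. Hence $D(P^{N+1}\Theta)(y)v\in\mathcal C$ for some $v$. For small $s>0$, the points $P^{N+1}\Theta(y+sv)$ and $P^{N+1}\Theta(y)$ lie in $Z_p$ and differ by an element of $\mathcal C$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}

Integrating the inequality of Proposition \ref{prop:lyap} gives \eqref{eq:L2}. For a periodic solution the integrand is periodic, so it vanishes. If $t_n\to\infty$, a subsequence of $x_\varphi(t_n+\cdot)$ converges locally uniformly to a solution on $\R$, which is $2$-periodic by \eqref{eq:L2}. This proves i). Part ii) is contained in Proposition \ref{prop:conv}. \qed

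\subsection{Proof of Theorem \ref{thm:B}}

By Theorem \ref{thm:A}, $p\in\Pc$. The set $\Pc$ contains $0$ and is invariant under translations and reflections. For $p,q\in\Pc$ let $c[p,q]=-\int_0^1f'(q+s(p-q))\dd s>0$. Then $(c[p,q],p-q)\in\Sc$ if $p\ne q$, and $(c[p,p],p')\in\Sc$.

\emph{The solution $p$ is slowly oscillating if and only if it is slow.} Since $p=T_{c[p,0]}\,p$, the function $p$ changes sign. If it is slowly oscillating, it has at most three zeros in $\T$, hence exactly two sign changes, and \eqref{eq:zeta} holds. Both implications now follow from Lemma \ref{lem:slow}.

\emph{The function $p$ is slow if and only if $p'$ is slow.} If $p'$ is slow, then $p$ has exactly two zeros, and it is slow by Lemma \ref{lem:slow}. If $p$ is slow, its minimal period is $2$. The functions $(p(\cdot+\tau)-p)/\tau$, $0<\tau\le1$, with their weights, then form a path in $\Sc$ which extends to $(c[p,p],p')$ at $\tau=0$. The function at $\tau=1$ is slow by Lemma \ref{lem:slow}, so $p'$ is slow by Lemma \ref{lem:clopen}.

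Consequently, if $p$ is not slowly oscillating, then $p'$ is an eigenfunction of $T_{c[p,p]}$ with eigenvalue $1$ that is not slow. Proposition \ref{prop:sturm} gives $\lambda_2(c[p,p])>1$, and $p$ is unstable by Proposition \ref{prop:floquet}.

Now let $p$ be slowly oscillating. Translate it so that it has its maximum at $0$ and its minimum at some $m\in(0,2)$. For $0\le\tau\le m/2$ put
\[
w_\tau(t)=p(\tau+t)-p(\tau-t).
\]
Suppose that no $w_\tau$ vanishes identically. With their weights, these functions then form a path in $\Sc$. The function $w_0$ has a multiple zero at $0$, so it is not slow. For $0<t<1$, the points $m/2\pm t$ of $\T$ are distinct, and they both lie in $[0,m]$ or both lie in $[m,2]$. As $p$ is strictly monotone on these arcs, $w_{m/2}$ vanishes only at $0$ and $1$, so it is slow. This contradicts Lemma \ref{lem:clopen}. Hence $p$ is even about some $\tau$, and $\tau$ and $\tau+1$ are the two zeros of $p'$. \qed

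\subsection{Proof of Theorem \ref{thm:C}}

By Theorem \ref{thm:B} and $\lambda_0>1$, every element of $\Pc$ that is not slowly oscillating is unstable. Proposition \ref{prop:meagre} with $\Theta=\mathrm{Id}$ and Baire's theorem show that $p_\varphi$ is slowly oscillating for a dense set of $\varphi$. The slow functions form an open subset of $\Pc$, and $\varphi\mapsto p_\varphi$ is continuous on an open and dense set $\Omega_0$ by Proposition \ref{prop:conv}. Thus $\{\varphi\in\Omega_0\colon p_\varphi\text{ is slow}\}$ is open and dense. \qed

\subsection{Proof of Theorem \ref{thm:D}}

Let $\Dc$ be the closed convex set of even functions in $C(\T,I)$ that are nonincreasing on $[0,1]$, and let $\Nc(x)=\Kc f(x)$. For $x\in\Dc$, the function $\Nc(x)$ is the convolution on $\T$ of $-k(|\cdot|)$ and $-f(x)$. Up to additive constants, both are positive superpositions of indicators of arcs centred at $0$. The convolution of two such indicators is even and nonincreasing on $[0,1]$. Hence $\Nc$ is a compact map of $\Dc$ into itself.

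The nonzero fixed points of $\Nc$ in $\Dc$ correspond bijectively to the slowly oscillating periodic orbits. This follows from Theorem \ref{thm:B} and its proof, and from Lemma \ref{lem:slow} applied to $p'$. Let $p$ be such a fixed point and $c=-f'(p)$. As $p'$ is odd and slow, $\lod(c)=1$. We show in Steps 2--4 that
\begin{equation}\label{eq:even}
\lev(c)<1\qquad\text{for every such }p .
\end{equation}
Exponential stability then follows from Propositions \ref{prop:sturm} and \ref{prop:floquet}. Note that $\lambda_0>1$ in case b) as well, for small $\eps$.

\emph{Step 1: \eqref{eq:even} implies that there is exactly one such $p$.} We use the fixed point index relative to $\Dc$ (see \cite{GD}). The total index of $\Nc$ is $1$.

Let $p\ne0$ be a fixed point. By \eqref{eq:even}, $\mathrm{Id}-sT_c$ is invertible on even functions for all $s\in[0,1]$. So $p$ is an isolated fixed point, uniformly in $s$, of the maps $x\mapsto(1-s)p+s\Nc(x)$ of $\Dc$ into itself. Its index is therefore $1$.

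Next choose $g<|f'(0)|$ with $g\widehat K_1>1$, and $\rho>0$ such that $u\mapsto-f(u)-gu$ is nondecreasing on $[-\rho,\rho]$. Let $e(t)=\cos\pi t$. If $y$ is even and nonincreasing on $[0,1]$, then $\langle y,e\rangle\ge0$, with equality only for constant $y$. Suppose that $x=\Nc(x)+se$ with $x\in\Dc$, $\|x\|_\infty\le\rho$ and $s\ge0$. Then
\[
\langle x,e\rangle=\widehat K_1\langle-f(x),e\rangle+s\ge g\widehat K_1\langle x,e\rangle+s .
\]
This forces $s=0$ and $x$ constant, hence $x=0$. For small $s\ge0$ the map $\Nc+se$ preserves $\Dc$, so $0$ is an isolated fixed point of index $0$. By additivity, there is exactly one nonzero fixed point.

\emph{Step 2: proof of \eqref{eq:even} in case a).} The function $p$ is an even slow eigenfunction of $T_{c[p,0]}$ with eigenvalue $1$, so $\lev(c[p,0])=1$. Since $c<c[p,0]$ except at two points, \eqref{eq:ray} gives $\lev(c)<1$.

\emph{Step 3: the transition layer in case b).} Let $\eps_n\to0$, and let $p_n\in\Dc$ be any corresponding nonzero fixed points. The range $J$ of $p_n$ satisfies $J\subset f(J)$, so $J\subset\bigcap_jf^j(I)=[\kappa_-,\kappa_+]$. Put $U_n(\xi)=p_n(\frac12+\eps_n\xi)$ and $\xi_n=1/(2\eps_n)$. Since $p_n$ is even and $2$-periodic,
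\[
U_n(-\xi)=\big(K*f(U_n)\big)(\xi),\qquad\xi\in\R .
\]
The $U_n$ are uniformly Lipschitz and nonincreasing on $[-\xi_n,\xi_n]$. A subsequence converges locally uniformly to a nonincreasing solution $U$ of the same equation. As $U(\mp\infty)=f(U(\pm\infty))$, either $U\equiv0$ or $U(\mp\infty)=\kappa_\pm$.

Insert in \eqref{eq:ray} the odd function $\psi$ which on $(0,1)$ is the indicator of $\{|t-\frac12|\le R\eps_n\}$. For large $n$ this gives
\[
1=\lod(-f'(p_n))\ge\Big(1-\frac1{2R}\Big)\min_{|\xi|\le R}|f'(U_n(\xi))| .
\]
As $R$ is arbitrary and $|f'(0)|>1$, the case $U\equiv0$ is excluded. By monotonicity and $\kappa_-\le U_n\le\kappa_+$, the convergence $U_n\to U$ is then uniform on $[-\xi_n,\xi_n]$. Since the sequence was arbitrary, \eqref{eq:square} follows.

\emph{Step 4: proof of \eqref{eq:even} in case b).} Suppose that $\Lambda_n:=\lev(-f'(p_n))\ge1$ along such a sequence. Rescale an even eigenfunction in the same way, and let $g_n=|f'(U_n)|$. We obtain $v_n$ with
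\[
\Lambda_nv_n(-\xi)=-\big(K*(g_nv_n)\big)(\xi),\qquad\max_{|\xi|\le\xi_n}|v_n|=1 .
\]
Both $v_n$ and $g_n$ are even about $\pm\xi_n$. By Step 3 there are $R$ and $a_\pm>0$, with $a_+a_-<1$, such that $g_n(\pm\xi)\le a_\pm$ for $R\le\xi\le\xi_n$ and large $n$. Let $s_n^\pm(\rho)=\max_{\rho\le\xi\le\xi_n}|v_n(\pm\xi)|$. The equation gives
\[
s_n^\mp(\rho+\tfrac12)\le a_\pm s_n^\pm(\rho),\qquad R\le\rho\le\xi_n-\tfrac12 .
\]
So $v_n$ decays exponentially in $|\xi|$ on $[-\xi_n,\xi_n]$, uniformly in $n$. The $v_n$ are uniformly Lipschitz, and $\Lambda_n\le\max|f'|$. In the limit we find $\Lambda\ge1$ and a continuous integrable $v\not\equiv0$ with
\begin{equation}\label{eq:v}
\Lambda v(-\xi)=-\big(K*(gv)\big)(\xi),\qquad g=|f'(U)| .
\end{equation}

The function $\omega=-U'$ is bounded, continuous, nonnegative and not identically zero, and $\omega(-\xi)=(K*(g\omega))(\xi)$. Since $K>0$ on $(-\frac12,\frac12)$, it follows that $\omega>0$ everywhere. Multiply the inequality $\Lambda|v(-\xi)|\le(K*(g|v|))(\xi)$ by $(g\omega)(-\xi)$ and integrate. As $K$ is even, the result is $\Lambda\int g\omega|v|\le\int g\omega|v|$. The pointwise inequality is therefore an equality, and $|v|>0$ everywhere for the same reason as $\omega$. But a function of constant sign cannot satisfy \eqref{eq:v}. This contradiction proves \eqref{eq:even}. \qed

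\section{The Gurtin-MacCamy population model}\label{sec:gurtin}

Consider \eqref{eq:GM} with $\mu>0$ and $\gamma(a)e^{-\mu a}=k(a)$, where $K$ and $\eps$ are as in Assumption \ref{as:gen}. Let $B(t)=\int\gamma(a)u(t,a)\dd a$. Integration along characteristics gives
\begin{equation}\label{eq:char}
u(t,a)=e^{-\mu a}z(t-a),\qquad B(t)=\int k(a)z(t-a)\dd a,
\end{equation}
where $z(t)=e^{-\mu t}u_0(-t)$ for $t<0$ and $z(t)=f(B(t))$ for $t\ge0$. So $B$ solves \eqref{eq:prob} for $t\ge r$. We call $u_0$ \emph{fertile} if $B\not\equiv0$. Fertile data form an open and dense subset of $L^1_+$.

\begin{thm}\label{thm:GM}
Let $f(x)=\alpha xe^{-x}$ with $e^2<\alpha\le10.5$.
\begin{enumerate}[label=\roman*)]
\item For every fertile $u_0$ there is a positive $2$-periodic solution $p$ of \eqref{eq:prob}, possibly constant, such that
\[
\int_0^\infty\big|u(t,a)-e^{-\mu a}f(p(t-a))\big|\dd a\to0\qquad\text{as }t\to\infty .
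\]
\item Suppose also that $\alpha\le9.5$, $K$ is log-concave, $\eps\le1$ and $(\ln\alpha-1)\int K(s)\cos(\pi\eps s)\dd s>1$. Then $p-\ln\alpha$ is slowly oscillating for all $u_0$ in an open and dense subset of $L^1_+$. For small $\eps$, all these limits are translates of one function.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x^+=f(1)=\alpha/e$ and $x^-=f(x^+)=\alpha^2e^{-1-\alpha/e}$. The function $B$ is continuous, and $B(t_0)>0$ implies $B>0$ on $t_0+\operatorname{supp}k$. Since $\operatorname{supp}k$ has positive measure, $\operatorname{supp}k+\operatorname{supp}k$ contains an interval. Hence $B(t)>0$ for all large $t$. On some time interval of length $r$, then, $B$ has values in $J=[m,x^+]$ with $m>0$ small. The intervals $f^n(J)$ decrease, and $B$ eventually stays in each of them. Since $f(x)\ge(\alpha/e)x$ on $[0,1]$, one of them lies in $[x^-,x^+]$.

The number $x^-$ decreases with $\alpha$ in our range. It equals $0.852\ldots$ at $\alpha=10.5$ and $1.007\ldots$ at $\alpha=9.5$. For small $\rho>0$, the map $f$ thus sends $I=[0.85,x^++\rho]$ into its interior. On $I$ we have $-\alpha e^{-2}\le f'\le0.15\,\alpha e^{-0.85}$, and $0.15\,\alpha^2e^{-2.85}<0.96$. Assumption \ref{as:gen} holds, and i) follows from Theorem \ref{thm:A}, \eqref{eq:char} and dominated convergence.

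For ii) take $I=[1+\rho,x^++\rho]$. Assumption \ref{as:mon} holds once the equilibrium $\ln\alpha$ is moved to $0$, and $\lambda_0>1$. Near a given fertile datum, and for a large even integer $T$, the map $\Theta(u_0)=B(T+\cdot)$ is continuous from $L^1_+$ into $\Omega$. It depends only on $u_0|_{[0,r]}$, and it is of class $C^1$ on positive data in $C([0,r])$.

Join such a datum to the stationary one by a segment. For each $t$, $B(t)$ is an analytic function on this segment, and it equals $\ln\alpha\ne1$ at one end. By Fubini's theorem, almost every point of the segment satisfies $f'(B(t))\neq0$ for almost every $t$. At such points Lemma \ref{lem:dense}, with $q=1$ for $t<0$ and $q=f'(B)$ for $t>0$, shows that $D\Theta$ has $L^2$-dense range. By Proposition \ref{prop:meagre} and Theorem \ref{thm:B}, the limit is slowly oscillating for an $L^1$-dense set of data. Proposition \ref{prop:conv} then gives an open and dense set, as in the proof of Theorem \ref{thm:C}. The last claim follows from Theorem \ref{thm:D}~b), since $f$ has negative Schwarzian derivative.
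\end{proof}

Griette and Herrera \cite{GH} suggested that \eqref{eq:GM} is chaotic when the slope of $f$ at the equilibrium is large. Theorem \ref{thm:A} shows that a large slope is not sufficient: a unimodal $C^1$ birth function whose maximum point lies to the left of $f(\max f)$ is monotone on an absorbing interval, however steep it is there. For symmetric kernels, chaos requires two points $u,v$ of the absorbing interval with $f'(u)f'(v)\le-1$. Our results do not decide whether Ricker's function produces chaos for large $\alpha$, and we do not claim that the value $10.5$ is optimal. We also do not know whether analyticity can be removed from Theorems \ref{thm:A}~ii) and \ref{thm:C}.

\end{document}
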